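\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\1{\mathbf{1}}
\def\dif{\mathrm{d}}
\def\e{\mathrm{e}}
\def\im{\mathrm{i}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Ex{\mathbf{E}}
\def\Pr{\mathbf{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\W{\overline{W}}
\def\n{\mathsf{n}}

\begin{document}

\title{Left tail asymptotics for supercritical branching processes in random environment with possible extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract:} Let $W$ be the martingale limit of a supercritical branching process in an i.i.d.\ random environment, under the Kesten--Stigum condition. Individuals may be childless, and the offspring mean $m_0$ may be unbounded or less than $1$. We give a necessary and sufficient condition for $\E[W^{-s};W>0]<\infty$. We then obtain the precise asymptotics of $\P(0<W\le x)$ as $x\downarrow0$ under an essentially necessary integrability condition. Generically it is $Dx^a$, where $a$ is determined by the excursions of the population from a fixed size. The periodic and logarithmic corrections in the remaining cases are identified. Under further moment conditions, automatic when $m_0/(1-p_0)$ is bounded, the annealed density is continuous and has the corresponding asymptotics $aDx^{a-1}$, provided that $\E[\sqrt{m_0};\ \text{reproduction is deterministic}]<1$. This threshold is sharp.

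\section{Introduction}

For a supercritical Galton--Watson process with mean $m$, generating function $f$ and extinction probability $q$, the left tail of the martingale limit is polynomial exactly when $f'(q)>0$. This is the Schr\"oder case. The density near zero is then $x^{a-1}$ times an asymptotically periodic factor, where $f'(q)m^a=1$; see Dubuc \cite{Du} and Biggins and Bingham \cite{BB}. Extinction causes no difficulty there, because the individuals with an infinite line of descent form another Galton--Watson process.

For a branching process in random environment (BPRE) \cite{SW,AK}, the offspring laws of these individuals depend on the whole future environment and are no longer independent. Work on the annealed left tail of the martingale limit $W$ has mostly assumed that the probability $p_0$ of having no child vanishes. In that setting, under boundedness hypotheses, Huang and Liu \cite{HL} and Grama, Liu and Miqueu \cite{GLM} identified the critical order of the harmonic moments as the root of $\E[p_1m_0^a]=1$. Kutsenko \cite{Ku} expanded the density when $m_0$ is constant. When extinction is possible, Bansaye and B\"oinghoff \cite{BaBo} studied the exponential decay of $\P(Z_n=j)$, and Buraczewski and Damek \cite{BD} proved limit theorems for $\log Z_n$ by a method that avoids harmonic moments of $W$. For the quenched law of $W$, see Hambly \cite{Ha} and Damek, Gantert and Kolesko \cite{DGK}.

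The closest result to ours is due to Chen and Zhang \cite{CZ}. They proved that $\P(W\le x)\sim Dx^a$ and that the density is continuous and equivalent to $aDx^{a-1}$. They assume that $p_0=0$, that $p_1$ is a.s.\ positive and bounded away from $1$, that $m_0$ is bounded away from $1$ and $\infty$, that a quenched offspring moment of order greater than $1$ is bounded, and that $\log m_0$ is non-lattice.

We drop each of these hypotheses. Theorem \ref{thmH} is an exact criterion for harmonic moments on the survival set. Theorem \ref{thmF} gives the left tail, and the density in an $L^1$ sense. Theorem \ref{thmw} gives the pointwise asymptotics of the density and locates the threshold beyond which the density is unbounded. To our knowledge, the exponent $a$ had not been identified for general offspring laws when extinction is possible.

As in \cite{CZ}, the tail comes from an exponential change of measure and the renewal theorem. We apply them to whole excursions of the population size. Large populations are controlled by the argument of Khas'minskii's lemma \cite{Kh}, which reduces the rest to a finite matrix. For the density we integrate the derivative of a transform, an idea used for BPRE in \cite{Ka,DGK,CZ}. The main estimate, Lemma \ref{lfourier}, bounds this integral by the left tail itself. Its proof uses Esseen's method for concentration functions \cite{Es} at random generations, built like the regeneration times of \cite{SZ}.

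The rest of this section contains the model and the results. Section \ref{s2} collects the lemmas, and Section \ref{s3} proves the theorems and ends with examples.

\medskip

Let $\xi=(\xi_n)_{n\ge0}$ be i.i.d.\ random laws $(p_i(\xi_n))_{i\ge0}$ on $\{0,1,\dots\}$, with means $m_n$. We write $p_i=p_i(\xi_0)$ and let $T$ be the shift. Given $\xi$, the $Z_n$ individuals of generation $n$ reproduce independently with law $\xi_n$. When $Z_0=j$, the quenched and annealed laws are $\Pr_{\xi,j}$ and $\P_j$, with expectations $\Ex_{\xi,j}$ and $\E_j$. The index $j=1$ is omitted. Put
$$
\Pi_n=m_0\cdots m_{n-1},\quad S_n=\log\Pi_n,\quad W_n=Z_n/\Pi_n,\quad \W_n=W_n/Z_0,\quad W=\lim_nW_n .
$$
Our standing assumptions are
\begin{equation}\label{KS}
\E|\log m_0|<\infty,\qquad \E\log m_0>0,\qquad \E[W_1\log^+Z_1]<\infty .
\end{equation}
They imply that $\Ex_\xi W=1$ and that $\{W>0\}$ is a.s.\ the survival event \cite{AK,Ta}. Let $\D$ be the event that $\xi_0$ is a point mass. If $\P(\D)<1$, the quenched law of $W$ is a.s.\ absolutely continuous on $(0,\infty)$ \cite[Theorems 1 and 2]{DGK}. We denote the annealed density by $w$ and put $F(x)=\P(0<W\le x)$.

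For $s>0$, our integrability condition involves a single generation:
\begin{equation}\tag{$H_s$}
\sum_{j\ge1}\frac{b_s(j)}j<\infty,\qquad\text{where}\quad b_s(j):=\E_j\big[\W_1^{-s};\,0<\W_1<\tfrac12\big].
\end{equation}
Let $\hat m_0=m_0/(1-p_0)$ be the mean offspring number of an individual who has children. By Lemma \ref{lstep}, $(H_s)$ holds if
\begin{equation}\label{suff}
\E\big[\hat m_0^{\,s}(1+W_1\log^+W_1)\big]<\infty .
\end{equation}
In particular, it holds for all $s$ when $\hat m_0$ is bounded.

To define the exponent, let $\tau_j=\inf\{n\ge1:Z_n=j\}$ and
$$
\Lambda_j(s)=\E_j[\Pi_{\tau_j}^s;\tau_j<\infty],\qquad \Lambda(s)=\max\{\Lambda_1(s),\Lambda_\kappa(s)\}.
$$
Here $\kappa=1$ if $p_0=0$ a.s. Otherwise $\kappa$ is the least $j\ge1$ with $\P(p_0p_j>0)>0$; such states also appear in \cite{BaBo}. If $p_0=0$ a.s., then $\Lambda(s)=\E[p_1m_0^s]$. In general $\Lambda$ is convex and $\Lambda(0)<1$, so $\Lambda(a)=1$ has at most one positive root.

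\begin{theorem}\label{thmH}
Let $s>0$. Then $\E[W^{-s};W>0]<\infty$ if and only if $\Lambda(s)<1$ and $(H_s)$ holds.
\end{theorem}

\begin{assumption}\label{A1}
There is $a>0$ with $\Lambda(a)=1$. For each $i\in\{1,\kappa\}$ with $\Lambda_i(a)=1$, we have $\tilde\mu_i:=\E_i[\Pi_{\tau_i}^aS_{\tau_i};\tau_i<\infty]<\infty$.
\end{assumption}

This is automatic if $(H_s)$ holds and $\Lambda(s)>1$ for some $s$ (Lemma \ref{lmatrix}). Let $k$ be the largest $i\in\{1,\kappa\}$ with $\Lambda_i(a)=1$, and define the probability measure
$$
\varrho=\E_k[\Pi_{\tau_k}^a;\tau_k<\infty,\,S_{\tau_k}\in\cdot\,].
$$
If $\P(p_0>0)>0$ and $k=\kappa$, then $\varrho$ is carried by $d\Z$ exactly when $\log m_0\in d\Z$ a.s. Otherwise $\varrho=\E[p_1m_0^a;\log m_0\in\cdot\,]$. Both facts are checked before Lemma \ref{lmatrix}. We speak of \emph{resonance} if $\kappa\ge2$ and $\Lambda_1(a)=\Lambda_\kappa(a)=1$. Set $\ell(x)=\log(1/x)$ in that exceptional case, and $\ell(x)=1$ otherwise.

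\begin{theorem}\label{thmF}
Suppose that Assumption \ref{A1} holds.

(i) If $(H_a)$ holds, there is a function $V$, bounded between two positive constants, such that
\begin{equation}\label{mainF}
F(x)=x^a\ell(x)\big(V(x)+o(1)\big),\qquad x\downarrow0 .
\end{equation}
If $\varrho$ is arithmetic with span $d$, then $V(\e^dx)=V(x)$. If $\varrho$ is non-arithmetic, then $V$ is a constant $D$. In the latter case, and without resonance,
\begin{equation}\label{Dform}
D=\frac{\E[\Pi_{\tau_k}^a;\tau_k<\infty]\;\E_k[W^{-a};W>0,\tau_k=\infty]}{a\tilde\mu_k},\qquad
\int_0^x|w(y)-aDy^{a-1}|\,\dif y=o(x^a).
\end{equation}

(ii) If $\sum_{j\ge k}b_a(j)/j=\infty$, then $x^{-a}F(x)\to\infty$ as $x\downarrow0$.
\end{theorem}

Thus $(H_a)$ is necessary and sufficient for $F(x)=O(x^a)$ when $k=1$. This covers the cases $p_0=0$ a.s.\ and $\P(p_0p_1>0)>0$. For the pointwise behavior of $w$ we assume more.

\begin{assumption}\label{A2}
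(a) $\P(p_0>0)>0$ or $\P(0<p_1<1)>0$.

(b) For every $s>0$, $(H_s)$ holds and $\E[p_0\hat m_0^{\,s}]<\infty$. Also $\E m_0^\gamma<\infty$ for some $\gamma>1/2$.
\end{assumption}

Part (a) is the Schr\"oder condition. Part (b) follows from \eqref{KS} whenever $\hat m_0$ is bounded.

\begin{theorem}\label{thmw}
Suppose that Assumption \ref{A2} holds. Then Assumption \ref{A1} holds, and so does \eqref{mainF}. Put $\Delta=\E[\sqrt{m_0};\D]$.

(i) If $\Delta<1$, then $w$ has a version that is continuous on $(0,\infty)$, $V$ is $C^1$, and
\begin{equation}\label{mainw}
w(x)=x^{a-1}\ell(x)\big(aV(x)+xV'(x)+o(1)\big),\qquad x\downarrow0 .
\end{equation}
In particular, $w(x)\sim aDx^{a-1}$ if $\varrho$ is non-arithmetic and there is no resonance.

(ii) If $\Delta\ge1$ and $\E\log^+\Ex_\xi W_1^2<\infty$, then $w$ is essentially unbounded near $1$. If moreover $m_0$ takes countably many values, then $w$ is essentially unbounded near each point of a sequence tending to $0$, so that \eqref{mainw} fails.
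\end{theorem}

Under the hypotheses of \cite{CZ} we have $\hat m_0=m_0$ bounded, $\Delta=0$ and $k=\kappa=1$, so their theorem is a special case. We do not claim that Assumption \ref{A2}(b) is the weakest moment condition for \eqref{mainw}.

Below, $c$ and $C$ are positive deterministic constants that may change between occurrences. For $\operatorname{Re}z\ge0$ we write $\phi_\xi(z)=\Ex_\xi\e^{-zW}$ and $\phi(z)=\E\e^{-zW}$. The annealed Markov property refers to the filtration $\mathcal F_n=\sigma(\xi_0,\dots,\xi_{n-1},Z_0,\dots,Z_n)$. On $\{Z_n>0\}$ we put $Y_n=Z_{n+1}/(m_nZ_n)$.

\section{Auxiliary Lemmas}\label{s2}

The first five lemmas concern the distribution function, and the last three the density.

\begin{lemma}\label{lgreen}
Uniformly in $j\ge1$ and $y\ge1$,
\begin{equation}\label{green}
\P_j(0<W\le Cj)\ge c,\qquad \E_j\,\#\{n\ge0:y\le Z_n<2y\}\le C .
\end{equation}
For every $\beta>0$ and $x>0$,
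\begin{equation}\label{green2}
\sum_{n\ge0}\E[Z_n^{-\beta};0<W_n\le x]\le C_\beta F(Cx).
\end{equation}
\end{lemma}

\begin{proof}
Under $\P$, the variable $I=\inf_nW_n\in[0,1]$ has a positive mean $2c_1$. Under $\P_j$, let $\bar I$ be the average of its values over the $j$ initial families. Then $\W_n\ge\bar I$ for all $n$, and $\P_j(\bar I\ge c_1)\ge c_1$. Since $\P_j(W>2j/c_1)\le c_1/2$, the first bound follows.

Choose $n_0$ with $\P(\inf_{n\ge n_0}\Pi_n<2/c_1)\le c_1/2$. From any initial state, with probability at least $c_1/2$ we have $Z_n\ge2Z_0$ for all $n\ge n_0$. By the strong Markov property, the expected number of visits to $[y,2y)$ is at most $2n_0/c_1$.

For \eqref{green2}, let $t_l$ be the first $n$ with $2^l\le Z_n<2^{l+1}$ and $W_n\le x$. The expected number of such $n$ is at most $C\,\P(t_l<\infty)$. The first bound in \eqref{green}, applied at time $t_l$, gives $c\,\P(t_l<\infty)\le F(Cx)$. Multiply by $2^{-l\beta}$ and sum over $l\ge0$.
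\end{proof}

\begin{lemma}\label{lstep}
Let $\delta(j)=\E_j|\W_1-1|$.

(i) The sequence $\delta$ is nonincreasing and $\sum_j\delta(j)/j<\infty$.

(ii) For $B\ge1$ and $i\le j\le Bi$, we have $b_s(j)\le C_{B,s}\,(b_s(i)+\delta(i))$.

(iii) Condition \eqref{suff} implies $(H_s)$.
\end{lemma}

\begin{proof}
(i) Given $\xi$, $\W_1$ is an average of $j$ i.i.d.\ variables with mean $1$, so monotonicity follows from convexity. Truncate these variables at $\sqrt j$ and use the variance of the truncated part. This gives $\Ex_{\xi,j}|\W_1-1|\le2\Ex_\xi[W_1;W_1>\sqrt j]+j^{-1/4}$, and hence
\begin{equation}\label{qsum}
\sum_jj^{-1}\Ex_{\xi,j}|\W_1-1|\le C\,\Ex_\xi[1+W_1\log^+W_1].
\end{equation}
The right side is integrable, as $\E[W_1\log^+W_1]\le\E[W_1\log^+Z_1]+\E|\log m_0|$.

(ii) Cover the $j$ parents by at most $\lceil B\rceil$ groups of size $i$, possibly overlapping. If $0<\W_1<1/(2B)$, then some group has a total offspring $Z'$ with $0<Z'\le Z_1<im_0/2$, and $\W_1^{-s}\le B^s(im_0/Z')^s$. So this event contributes at most $\lceil B\rceil B^sb_s(i)$ to $b_s(j)$. The event $\{1/(2B)\le\W_1<1/2\}$ contributes at most $2(2B)^s\delta(j)$.

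(iii) Given $\xi$, the number $N$ of parents who have children is binomial with mean $u=j(1-p_0)$, and $\W_1\ge N/(u\hat m_0)$. Split according to whether $N\ge u/2$ and use Chernoff's bound:
$$
\Ex_{\xi,j}\big[\W_1^{-s};0<\W_1<\tfrac12\big]\le2(2\hat m_0)^s\,\Ex_{\xi,j}|\W_1-1|+\hat m_0^{\,s}u^s\e^{-u/8}.
$$
The sum $\sum_jj^{-1}u^s\e^{-u/8}$ is bounded uniformly in $p_0\in[0,1)$. Now apply \eqref{qsum}.
\end{proof}

\begin{lemma}\label{lkhas}
Assume $(H_s)$. For all large $K$, the time $\theta=\inf\{n\ge1:Z_n\le K\}$ satisfies
\begin{equation}\label{khas}
\sup_{j\ge1}\E_j\Big[\sup_{n\le\theta,\;Z_n>0}\W_n^{-s}\Big]<\infty .
\end{equation}
If also $\E[p_0\hat m_0^{\,s}]<\infty$, then for all large $K$,
\begin{equation}\label{khas2}
\sup_{j\ge1}\E_jM^s<\infty,\qquad\text{where}\quad M:=\sup_{n\le\theta}\frac{Z_0\Pi_n}{\max(Z_n,1)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_n=(Y_n^{-s}-1)^+\1\{Z_{n+1}>0\}$ and $\epsilon(j)=\E_j\zeta_0$. Then $\epsilon(j)\le b_s(j)+C\delta(j)$. By Lemma \ref{lstep}, for $l\ge1$,
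$$
\bar\epsilon_l:=\max_{2^l\le j<2^{l+1}}\epsilon(j)\le C\sum_{2^{l-1}\le i<2^l}\frac{b_s(i)+\delta(i)}i ,
$$
so $\sum_l\bar\epsilon_l<\infty$. Put $\zeta_n'=\zeta_n\1\{Z_n>K\}$. By \eqref{green}, for large $K$,
$$
\sup_j\E_j\sum_n\zeta_n'\le C\sum_{l:\,2^{l+1}>K}\bar\epsilon_l\le\tfrac12 .
$$
The number $A_N=\sup_j\E_j\prod_{n<N}(1+\zeta_n')$ is finite because $\epsilon$ is bounded. The identity
$$
\prod_{n<N}(1+\zeta_n')=1+\sum_{n<N}\zeta_n'\prod_{n<i<N}(1+\zeta_i')
$$
and the Markov property give $A_N\le1+A_N/2$, that is, $A_N\le2$. The supremum in \eqref{khas} is at most $(1+\zeta_0)\prod_{n\ge1}(1+\zeta_n')$, whose mean is at most $2(1+\sup\epsilon)$.

For \eqref{khas2}, add $(m_nZ_n)^s\1\{Z_n>0=Z_{n+1}\}$ to $\zeta_n$. The same product then bounds $M^s$, and $\epsilon(j)$ increases by $\E[(jm_0)^sp_0^j]$. We have $(jm_0)^sp_0^j\le4^s(im_0)^sp_0^i$ for $i\le j\le4i$, and $\sum_ii^{-1}(im_0)^sp_0^i\le Cp_0\hat m_0^{\,s}$. Hence $\sum_l\bar\epsilon_l$ is still finite and the argument applies again.
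\end{proof}

The next lemma is a converse.

\begin{lemma}\label{lconv}
Let $i\ge1$. If $\Lambda_i(s)$ and $\E_i[W^{-s};W>0,\tau_i=\infty]$ are finite, then $\sum_{j\ge i}b_s(j)/j<\infty$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_i$, $W_\infty=W$ and $\Theta=W_\tau^{-s}\1\{W_\tau>0\}$. By hypothesis $\E_i\Theta<\infty$. On $\{n\le\tau,Z_n>0\}$, the conditional probability given $\mathcal F_n$ that $W_\tau>0$ is at least $c$, by \eqref{green}. The conditional mean of $W_\tau$ is at most $W_n$. Markov's inequality therefore gives
\begin{equation}\label{theta}
\E_i[\Theta\mid\mathcal F_n]\ge cW_n^{-s}\qquad\text{on }\{n\le\tau,\,Z_n>0\}.
\end{equation}
The case $n=1$ shows that $b_s(i)<\infty$. By Lemma \ref{lstep}(ii), $b_s(j)<\infty$ for all $j\ge i$.

On $\{W>0\}$ we have $Z_n\to\infty$ and $Y_n\to1$. In particular $\P_i(W>0,\tau=\infty)>0$. So for suitable $A$ and $n_1$, the event
$$
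\Omega=\{\tau=\infty,\ A^{-1}\le W_n\le A\text{ for all }n,\ Y_n\ge\tfrac12\text{ for all }n\ge n_1\}
$$
has positive probability. For $n\ge n_1$, let $\Omega_n=\{\tau>n,\ 0<W_n\le A,\ Y_r\ge\frac12\text{ for }n_1\le r<n\}$. This event belongs to $\mathcal F_n$ and contains $\Omega$, and the events $\Omega_n\cap\{0<Y_n<\frac12\}$ are disjoint. Applying \eqref{theta} at time $n+1$, we find
\begin{equation}\label{sumb}
\sum_{n\ge n_1}\E_i[b_s(Z_n);\Omega]\le C\,\E_i\Theta<\infty .
\end{equation}

The walk $S_n$ has a finite positive drift, so its overshoots are tight. Thus there is $B$ such that, for all large $l$, with probability at least $\P_i(\Omega)/2$ the event $\Omega$ occurs and $2^l\le\Pi_n\le B2^l$ for some $n\ge n_1$. For that $n$ we have $Z_n\in I_l:=[2^l/A,AB2^l]$. By Lemma \ref{lstep},
$$
\max_{AB2^l\le j<AB2^{l+1}}b_s(j)\le C\delta(\lceil2^l/A\rceil)+C\sum_{n\ge n_1}\E_i[b_s(Z_n);Z_n\in I_l,\,\Omega].
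$$
The intervals $I_l$ have bounded overlap, so the right side is summable in $l$ by \eqref{sumb}.
\end{proof}

We now describe the communicating classes of $(Z_n)$ on $\{1,2,\dots\}$. If $p_0=0$ a.s., put $\mathcal C=\emptyset$. Otherwise let $\mathcal C$ be the set of positive states accessible from $\kappa$. It is unbounded. It is also a class, since an environment with $p_0p_\kappa>0$ can take any positive state to $\kappa$ in one step. If $\kappa\ge2$, then $1\notin\mathcal C$.

Suppose that a transition $i\to j\ge1$ has positive probability on $\{p_0>0\}$. Then so has $i'\to j$ for every $i'\ge i$, and hence $j\in\mathcal C$. A path from $j\notin\mathcal C$ back to $j$ avoids $\mathcal C$, so it uses only environments with $p_0=0$ and is constant. Thus each $j\notin\mathcal C$ is a class by itself, and
\begin{equation}\label{single}
\Lambda_j(s)=\E[p_1^jm_0^s],\qquad j\notin\mathcal C .
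\end{equation}
This also gives the stated form of $\varrho$ when $k\notin\mathcal C$.

If $k=\kappa\in\mathcal C$ and $\varrho$ is carried by $d\Z$, then $\P_\kappa$-a.s.\ $S_n\in d\Z$ whenever $Z_n=\kappa$. Taking $n=1$ shows that $\log m_0\in d\Z$ a.s.\ on $\{p_0p_\kappa>0\}$. Taking $n=2$, with such an environment in the second step, shows that $\log m_0\in d\Z$ a.s. The converse is obvious.

\begin{lemma}\label{lmatrix}
Assume $(H_s)$.

(i) Suppose that $\Lambda(s)\le1$. Let $\tau$ be the first $n\ge1$ with $Z_n\in\mathcal K:=\{i\in\{1,\kappa\}:\Lambda_i(s)=1\}$, so that $\tau=\infty$ if $\mathcal K=\emptyset$. Then $\E_i[\Pi_\tau^s;\tau<\infty]$ and $\E_i[W^{-s};W>0,\tau=\infty]$ are finite for $i\in\{1,\kappa\}$.

(ii) If $\Lambda(s)\in(1,\infty]$, then Assumption \ref{A1} holds with $a<s$.
\end{lemma}

\begin{proof}
Take $K\ge\kappa$ as in \eqref{khas}. For $1\le i,j\le K$ and $0\le r\le s$, put
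$$
Q_r(i,j)=\E_i[\Pi_\theta^r;\theta<\infty,Z_\theta=j],\qquad v(i)=\E_i[W^{-s};\theta=\infty].
$$
By \eqref{khas} these are finite, and $Q_r$ is continuous in $r$. The irreducible blocks of $Q_r$ are the classes above, intersected with $[1,K]$. The total weight of the first-return paths of $Q_r$ at $i$ is $\Lambda_i(r)$.

We use two facts about a finite irreducible nonnegative matrix \cite{Se}. Its spectral radius is less than, equal to or greater than $1$ according as the first-return weight at any one state is. Deleting a state strictly decreases the spectral radius.

If $\Lambda(r)\le1$ and $2\le j\notin\mathcal C$, then $\Lambda_j(r)\le\E[p_1m_0^r]\le1$ by \eqref{single}. Equality throughout would force $p_1\in\{0,1\}$ a.s., and then $\E[p_1m_0^r]=\P(p_1=1)<1$. So $\Lambda_j(r)<1$. Consequently the spectral radius of $Q_r$ compares with $1$ as $\Lambda(r)$ does.

In (i), the matrix $Q^\circ$ obtained from $Q_s$ by deleting $\mathcal K$ has spectral radius less than $1$. Decompose according to the successive visits to $[1,K]$. Both expectations become finite sums of products of entries of $Q_s$, $\sum_n(Q^\circ)^n$ and $v$, so they are finite.

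In (ii), the spectral radius of $Q_r$ is continuous, less than $1$ at $r=0$ and greater than $1$ at $r=s$. This gives $a$. Let $\Lambda_i(a)=1$. The block of $i$, with $i$ deleted, has spectral radius less than $1$ at $r=a$, and hence for some $r>a$. For this $r$ we have $\Lambda_i(r)<\infty$, which implies $\tilde\mu_i<\infty$.
\end{proof}

For the rest of this section we suppose that Assumption \ref{A2}(b) holds and that $\Delta<1$. By dominated convergence we may take $\gamma\in(\frac12,1]$ with $\E m_0^\gamma<\infty$ and $\E[m_0^\gamma;\D]<1$.

For $L\ge1$, let $\mathcal G_L$ be the event that $m_0\le L$ and that at least two of the $p_i$ are at least $1/L$. These events increase to $\D^c$. Define the stopping time
$$
\nu(\xi)=1\ \text{ on }\mathcal G_L^c,\qquad \nu(\xi)=\inf\{n\ge1:\Pi_n<1/L\}\ \text{ on }\mathcal G_L .
$$
Call $\xi$ \emph{regular} if $\nu(\xi)=\infty$, and put $\eta(\xi)=(1-\phi_{T\xi}(1))/(16L^2)\in(0,1)$.

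\begin{lemma}\label{lsmooth}
Let $\xi$ be regular, $\eta=\eta(\xi)$, and $z=\lambda+\im t$ with $\lambda\ge0$. Then
\begin{align}
|\phi_\xi(z)|&\le\exp\big(-\eta^3(|z|^2+\lambda)/48\big),&&|z|\le\eta,\label{sm1}\\
\int_u^{u+1}|\phi_\xi(\lambda+\im t)|^j\,\dif t&\le C\eta^{-3/2}j^{-1/2},&&u\in\R,\ j\ge1.\label{sm2}
\end{align}
\end{lemma}

\begin{proof}
Let $W'$ be the limit of a conditionally independent copy of the process. Put $R=|W-W'|$ and $y=1-\phi_{T\xi}(1)$. Since $1-\e^{-W}\le\min(W,1)$, we have $\Pr_{T\xi}(W\ge y/2)\ge y/2$.

Choose $i>i'$ with $p_i,p_{i'}\ge1/L$. Given that the two ancestors have $i$ and $i'$ children, $m_0(W-W')$ is a symmetric variable plus $i-i'$ independent variables with law $\Pr_{T\xi}(W\in\cdot)$. Hence $\Pr_\xi(R\ge y/(2L))\ge y/(4L^2)=4\eta$. Also $\Pr_\xi(R>1/\eta)\le2\eta$ by Markov's inequality. So the event $A=\{\eta\le R\le1/\eta\}$ has $\Pr_\xi(A)\ge\eta$. Next,
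$$
1-|\phi_\xi(z)|^2=\Ex_\xi\big[1-\e^{-\lambda(W+W')}\cos tR\big]\ge\Ex_\xi\max\big\{\tfrac12(1-\cos tR),\,1-\e^{-\lambda R}\big\}.
$$
For $|z|\le\eta$, restricting to $A$ gives the lower bound $\max\{\eta^3t^2/6,\eta^2\lambda/2\}\ge\eta^3(|z|^2+\lambda)/24$. This proves \eqref{sm1}. For any $z$, Jensen's inequality gives
$$
|\phi_\xi(z)|^j\le\exp\big(-\tfrac{j\eta}4\Ex_\xi[1-\cos tR\mid A]\big)\le\Ex_\xi\big[\e^{-j\eta(1-\cos tR)/4}\mid A\big].
$$
For fixed $R$, the integral of the last exponential over a unit interval in $t$ is at most $C(1+1/R)(j\eta)^{-1/2}$. This proves \eqref{sm2}.
\end{proof}

We find a regular shift of $\xi$ by successive trials. Let $\nu_0=1$ and $\nu_{l+1}=\nu_l+\nu(T^{\nu_l}\xi)$, and let $\sigma=\sigma(\xi)$ be the last finite $\nu_l$. Then $T^\sigma\xi$ is regular. The $\nu_l$ are stopping times, while $\sigma$ is merely a function of $\xi$.

\begin{lemma}\label{ltrial}
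Given $r>0$, one can choose $L$ so that $\sigma<\infty$ a.s.,
\begin{equation}\label{tr1}
\E\Pi_\sigma^\gamma<\infty,\qquad\sup_{j\ge1}\E_j[\W_\sigma^{-r};Z_\sigma>0]<\infty,
\end{equation}
and, for every $u>0$,
\begin{equation}\label{tr2}
\E[\eta(\xi)^{-u};\xi\text{ regular}]<\infty,\qquad\E\,\eta(T^\sigma\xi)^{-u}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
As $L\to\infty$, the probability $\pi_L$ of $\{\nu<\infty\}\setminus\D$ tends to $0$, because $\inf_n\Pi_n>0$ a.s. Moreover
$$
\E[\Pi_\nu^\gamma;\nu<\infty]\le\E[m_0^\gamma;\mathcal G_L^c]+L^{-\gamma}\longrightarrow\E[m_0^\gamma;\D]<1 .
$$
Take $K$, $\theta$ and $M$ from \eqref{khas2} with $s=2r$. They do not depend on $L$. We claim that $\W_\nu^{-1}\le KM$ on $\{\nu<\infty,Z_\nu>0\}$. This is clear if $\nu\le\theta$. If $\theta<\nu$, then $\Pi_\nu<1/L\le\Pi_\theta$, so $\W_\nu^{-1}\le Z_0\Pi_\theta\le KM$. On $\D$ we have $\nu=1$ and $\W_\nu=1$. By the Cauchy--Schwarz inequality,
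$$
\sup_j\E_j[\W_\nu^{-r};\nu<\infty,Z_\nu>0]\le\P(\D)+C\sqrt{\pi_L}.
$$
Fix $L$ so large that this supremum, $\E[\Pi_\nu^\gamma;\nu<\infty]$ and $\P(\nu<\infty)$ are all at most some $\rho<1$. The strong Markov property, with \eqref{khas} for the first generation, gives
$$
\P(\nu_l<\infty)\le\rho^l,\qquad\E[\Pi_{\nu_l}^\gamma;\nu_l<\infty]\le C\rho^l,\qquad\E_j[\W_{\nu_l}^{-r};\nu_l<\infty,Z_{\nu_l}>0]\le C\rho^l .
$$
Summing over $l$ proves $\sigma<\infty$ and \eqref{tr1}.

For \eqref{tr2}, let $s>0$ be arbitrary and take the corresponding $K,\theta,M$. Put $G=\{\inf_n\Pi_n\ge L^{-2}\}$. Under $\P_j$, on $G\cap\{W\le1\}$ we have $M\ge j/(KL^2)$. To see this, take $n=\theta$ in the definition of $M$ if $\theta<\infty$, and let $n\to\infty$ otherwise. Thus $\P_j(G,W\le1)\le Cj^{-s}$. On the other hand,
$$
\Pr_{\xi,j}(W>1)\le\frac{1-\phi_\xi(1)^j}{1-\e^{-1}}\le2j\,(1-\phi_\xi(1)).
$$
It follows that $\P\big(G,\,1-\phi_\xi(1)\le1/(4j)\big)\le2Cj^{-s}$. So $(1-\phi_\xi(1))^{-1}\1_G$ has all moments. If $\xi$ is regular then $T\xi\in G$, which gives the first bound in \eqref{tr2}. The second expectation equals the first multiplied by $\sum_l\P(\nu_l<\infty)$.
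\end{proof}

\begin{lemma}\label{lfourier}
Let $\beta>0$ satisfy $\frac12+2\beta<\gamma$. Let $s>\beta$ and $h(y)=\min\{y^{-\beta},y^{-s}\}$. Then for all $\lambda\ge1$, with $z=\lambda+\im t$,
\begin{equation}\label{fourier}
\int_\R|\phi'(z)|\,(|z|/\lambda)^\beta\,\dif t\le C\,\E[h(\lambda W);W>0].
\end{equation}
\end{lemma}

\begin{proof}
Define $q$ by $(\frac12+2\beta)/\gamma+2/q=1$, and choose $L$ by Lemma \ref{ltrial} with $r=sq$. We will use $|\phi_\xi'|\le1$, the inequality $h(xy)\le h(x)(1+y^{-s})$, and the branching identity
\begin{equation}\label{branch}
\phi_\xi(z)^j=\Ex_{\xi,j}\big[\phi_{T^n\xi}(z/\Pi_n)^{Z_n}\big].
\end{equation}

\emph{One frequency window.} Let $\lambda>0$ be arbitrary, and write $\Pi=\Pi_\sigma$ and $\eta'=\eta(T^\sigma\xi)$. We consider two situations. In the first, $\xi$ is regular, $j\ge1$ and $\eta=\eta(\xi)$. In the second, $\xi$ is arbitrary, $j=1$ and $\eta=1$. In both, put
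$$
J(j,\lambda,\xi)=\int_{\{t:\,\eta\le|z|\le\Pi\eta'\}}|(\phi_\xi^j)'(z)|\,(|z|/\lambda)^\beta\,\dif t .
$$
With $i=\lceil j/2\rceil$ we have $|(\phi_\xi^j)'|\le2|\phi_\xi|^{j-i}|(\phi_\xi^i)'|$. We estimate the two factors separately.

Differentiate \eqref{branch} with $n=\sigma$ and apply \eqref{sm1} to $T^\sigma\xi$. Write $Z_\sigma=i\Pi Y$, where $Y=\W_\sigma$. For $|z|\le\Pi\eta'$,
$$
|(\phi_\xi^i)'(z)|\le2\,\Ex_{\xi,i}\Big[iY\exp\Big(-\frac{\eta'^3}{48}\Big(\frac{iY|z|^2}\Pi+i\lambda Y\Big)\Big)\Big].
$$
For the first term in the exponent use $\e^{-x}\le Cx^{-1/2-2\beta}$. For the second use $\e^{-\eta'^3x/48}\le C\eta'^{-3s}x^\beta h(x)$. This yields
$$
|(\phi_\xi^i)'(z)|\,(|z|/\lambda)^\beta\le C\eta'^{-3-3s}\,i^{1/2-\beta}\,\Pi^{1/2+2\beta}\,|z|^{-1-3\beta}\,\Ex_{\xi,i}\big[Y^{1/2-\beta}h(i\lambda Y);Y>0\big].
$$
Since $Y^{1/2-\beta}(1+Y^{-s})\le2(Y+Y^{-s})$ and $\Ex_{\xi,i}Y=1$, the last expectation is at most $Ch(j\lambda)(1+\Ex_{\xi,i}[Y^{-s};Y>0])$.

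For the other factor, sum \eqref{sm2} over unit intervals and use $|z|\ge\max(\eta,|t|)$:
$$
\int_{\{|z|\ge\eta\}}|\phi_\xi(z)|^{j-i}|z|^{-1-3\beta}\,\dif t\le C\eta^{-4}j^{-1/2}.
$$
For $j=1$ this bound needs no regularity. Combining the estimates,
$$
J(j,\lambda,\xi)\le Cj^{-\beta}h(j\lambda)\;\Pi^{1/2+2\beta}\;\eta^{-4}\eta'^{-3-3s}\;\big(1+\Ex_{\xi,i}[\W_\sigma^{-s};Z_\sigma>0]\big).
$$
Apply H\"older's inequality with exponents $\gamma/(\frac12+2\beta),q,q$, then Jensen's inequality and Lemma \ref{ltrial}. In both situations we obtain
\begin{equation}\label{window}
\E J(j,\lambda,\xi)\le Cj^{-\beta}h(j\lambda),
\end{equation}
where in the first the expectation is restricted to regular $\xi$.

\emph{Covering all frequencies.} Now let $\lambda\ge1$, so that $|z|\ge1$. Define $\sigma_0=0$ and $\sigma_{l+1}=\sigma_l+\sigma(T^{\sigma_l}\xi)$. Put $t_0=1$ and $t_l=\Pi_{\sigma_l}\eta(T^{\sigma_l}\xi)$ for $l\ge1$. By \eqref{tr2} and the Borel--Cantelli lemma, $\eta(T^n\xi)\ge n^{-2}$ for all large $n$ such that $T^n\xi$ is regular. As $\Pi_n$ grows exponentially, $t_l\to\infty$ a.s. So the windows $\{t_l\le|z|\le t_{l+1}\}$ cover the line of integration.

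The window $l=0$ is the second situation above. On a window $l\ge1$, differentiate \eqref{branch} with $j=1$ and $n=\sigma_l$, and substitute $z/\Pi_n$ for $z$. The contribution of this window to $\int|\phi_\xi'(z)|(|z|/\lambda)^\beta\dif t$ is at most $\Ex_\xi[J(Z_n,\lambda/\Pi_n,T^n\xi);Z_n>0]$. We bound the sum over $n=\sigma_l$ by the sum over all $n\ge1$ with $T^n\xi$ regular. For fixed $n$, $T^n\xi$ is independent of $(Z_n,\Pi_n)$ under $\P$. Hence \eqref{window} and $|\phi'|\le\E|\phi_\xi'|$ give
$$
\int_\R|\phi'(z)|(|z|/\lambda)^\beta\dif t\le C\sum_{n\ge0}\E[Z_n^{-\beta}h(\lambda W_n);Z_n>0].
$$
Since $h$ decreases to $0$, we may integrate \eqref{green2} against $-\dif h(\lambda x)$. This bounds the sum by $C\,\E[h(\lambda W/C);W>0]$, and \eqref{fourier} follows.
\end{proof}

\section{The proofs of Theorems \ref{thmH}--\ref{thmw}}\label{s3}

\begin{proof}[Proof of Theorem \ref{thmH}]
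Sufficiency is Lemma \ref{lmatrix}(i) with $\mathcal K=\emptyset$. Conversely, suppose that $\E[W^{-s};W>0]<\infty$. As $\kappa$ is accessible from $1$, the number $e_i=\E_i[W^{-s};W>0]$ is finite for $i\in\{1,\kappa\}$. The strong Markov property gives
$$
e_i=\Lambda_i(s)\,e_i+\E_i[W^{-s};W>0,\tau_i=\infty].
$$
The last term is positive, so $\Lambda_i(s)<1$. Lemma \ref{lconv} with $i=1$ then gives $(H_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}]
\textbf{Step 1. A renewal representation.} Write $\tau=\tau_k$. Since $\int\e^{-at}\varrho(\dif t)=\Lambda_k(0)<1$, the mean $\tilde\mu_k$ of $\varrho$ is well defined, and it is positive by Jensen's inequality. Let $U=\sum_{n\ge0}\varrho^{*n}$, and define measures on $\R$ by
$$
\n(\dif t)=\e^{at}\,\P(-\log W\in\dif t),\qquad\n_i(\dif t)=\e^{at}\,\P_i(-\log W\in\dif t,\,\tau=\infty).
$$
Put also $\chi=\E[\Pi_\tau^a;\tau<\infty,S_\tau\in\cdot\,]*\n_k$. On $\{W>0\}$ the state $k$ is visited finitely often. Splitting the path at these visits gives
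\begin{equation}\label{rep}
\n=\n_1+U*\chi,\qquad \e^{at}F(\e^{-t})=g*\n(t),\qquad\text{where }g(t)=\e^{at}\1\{t\le0\}.
\end{equation}

We recall the renewal theorem on the line \cite[Chapter XI]{Fe}. One has $\sup_tU([t,t+1])<\infty$. If $\varrho$ is non-arithmetic, then $f*U(t)\to\tilde\mu_k^{-1}\int f$ as $t\to\infty$, for every directly Riemann integrable $f$. If $\varrho$ has span $d$, then $U(\{ld\})\to d/\tilde\mu_k$ as $l\to\infty$. Therefore $g*U$ is bounded and $g*U(t)-g_0(t)\to0$ as $t\to\infty$, where, in the two cases respectively,
$$
g_0(t)=\frac1{a\tilde\mu_k},\qquad g_0(t)=\frac d{\tilde\mu_k}\sum_{l\in\Z}g(t-ld).
$$
In both cases $g_0$ lies between two positive constants.

Under the hypothesis of (ii), Lemma \ref{lconv} shows that $\n_k$ has infinite mass, and hence so has $\chi$. Fatou's lemma gives $g*U*\chi(t)\to\infty$, which proves (ii).

\medskip
\textbf{Step 2. The case without resonance.} Assume $(H_a)$. By Lemma \ref{lmatrix}(i), $\n_1$ and $\chi$ are finite measures. By dominated convergence, \eqref{mainF} holds with $V(\e^{-t})=g_0*\chi(t)$. In the non-arithmetic case $V=\chi(\R)/(a\tilde\mu_k)$, which is the constant in \eqref{Dform}.

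Still in that case, note that $\n_1$ and $\chi$ have integrable densities, by the quenched absolute continuity of $W$. We denote densities by the same letters as the measures. If $f$ is continuous with compact support, then $U*f(t)\to\tilde\mu_k^{-1}\int f$ and
$$
\int_t^{t+1}|U*(\chi-f)(u)|\,\dif u\le C\|\chi-f\|_1 .
$$
Approximating $\chi$ in $L^1$ by such $f$, we get $\int_t^{t+1}|\n(u)-aD|\,\dif u\to0$. Hence
$$
\int_0^x|w(y)-aDy^{a-1}|\,\dif y=\int_{\log(1/x)}^\infty\e^{-au}|\n(u)-aD|\,\dif u=o(x^a).
$$

\medskip
\textbf{Step 3. The resonant case.} Here $k=\kappa\ge2$, and on $\{Z_1\ge2\}$ the process never returns to $1$. By Lemma \ref{lmatrix}(i) with $\mathcal K=\{1,\kappa\}$, the argument above applies to the law restricted to $\{Z_1\ge2\}$. It shows that
$$
H(t):=\e^{at}\,\P(0<W\le\e^{-t},Z_1\ge2)
$$
is bounded and that $H(t)-H_0(t)\to0$ as $t\to\infty$. Here $H_0$ is constant or $d$-periodic, and lies between two positive constants. Also $H(t)\le\e^{at}$.

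Let $U'$ be the renewal measure of $\E[p_1m_0^a;\log m_0\in\cdot\,]$. This is a probability on $[0,\infty)$ with mean $\tilde\mu_1\in(0,\infty)$, and it is carried by $d\Z$ if $\varrho$ has span $d$. Splitting at the first generation with $Z_n\ne1$ gives $\e^{at}F(\e^{-t})=H*U'(t)$. Since $U'([0,t])\sim t/\tilde\mu_1$ and $U'$ is uniformly bounded on unit intervals, this equals $t\,(H_0(t)/\tilde\mu_1+o(1))$. So \eqref{mainF} holds with $V(\e^{-t})=H_0(t)/\tilde\mu_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmw}]
\textbf{Step 1. Existence of the exponent.} If $p_0=0$ a.s., then $\Lambda(s)=\E[p_1m_0^s]\to\infty$ as $s\to\infty$, by Assumption \ref{A2}(a). Otherwise, consider many generations with means exceeding some fixed number greater than $1$, followed by one with $p_0p_\kappa>0$. This shows that $\P_\kappa(Z_n=\kappa,\Pi_n>1)>0$ for some $n$. Hence $\P_\kappa(\tau_\kappa<\infty,\Pi_{\tau_\kappa}>1)>0$, and again $\Lambda(s)\to\infty$. Lemma \ref{lmatrix}(ii) gives Assumption \ref{A1}, and Theorem \ref{thmF} gives \eqref{mainF}.

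\medskip
\textbf{Step 2. The density when $\Delta<1$.} Apply Lemma \ref{lfourier} with $\beta<a<s$. By \eqref{mainF}, for $\lambda\ge2$,
$$
\E[h(\lambda W);W>0]=\int_0^\infty F(y/\lambda)\,|h'(y)|\,\dif y\le C\lambda^{-a}\ell(1/\lambda).
$$
The measure $x\e^{-\lambda x}\,\P(W\in\dif x)$ has the Fourier transform $-\phi'(\lambda+\im t)$, which is therefore integrable. So $w$ has a version that is continuous on $(0,\infty)$, and
$$
\frac y\lambda\,\e^{-y}\,w\Big(\frac y\lambda\Big)=-\frac1{2\pi}\int_\R\e^{\im ty/\lambda}\phi'(\lambda+\im t)\,\dif t,\qquad y>0 .
$$
We have $|\e^{\im ty/\lambda}-\e^{\im ty'/\lambda}|\le2|t/\lambda|^\beta|y-y'|^\beta$. By \eqref{fourier}, the functions
$$
u_\lambda(y)=\lambda^{a-1}w(y/\lambda)/\ell(1/\lambda),\qquad\lambda\ge2,
$$
are uniformly bounded and equicontinuous on compact subsets of $(0,\infty)$.

Let $\lambda\to\infty$, through $\e^{d\Z}$ if $\varrho$ has span $d$. By \eqref{mainF},
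$$
\int_{y_1}^{y_2}u_\lambda(y)\,\dif y\longrightarrow y_2^aV(y_2)-y_1^aV(y_1),\qquad0<y_1<y_2 .
$$
By the Arzel\`a--Ascoli theorem, $y^aV(y)$ is $C^1$ and $u_\lambda$ converges locally uniformly to its derivative. Take $y=1$ in the non-arithmetic case, and $y\in[1,\e^d]$ in the arithmetic case. This gives \eqref{mainw}.

\medskip
\textbf{Step 3. Unboundedness when $\Delta\ge1$.} Assumption \ref{A2}(a) implies $\P(\D)<1$. Let $N$ be the first generation whose offspring law is not a point mass. Then $\Pi_N$ is independent of $\xi'=T^N\xi$. Under $\P_j$ we have $Z_N=j\Pi_N$. So, given $\xi$, $W/j$ is the average of $j\Pi_N$ independent variables with law $\Pr_{\xi'}(W\in\cdot)$.

These variables have mean $1$ and a variance $v(\xi')>0$. The variance is a.s.\ finite, because
$$
\operatorname{Var}_\xi W=\sum_{n\ge0}\Pi_n^{-1}\operatorname{Var}_{T^n\xi}W_1\qquad\text{and}\qquad\E\log^+\Ex_\xi W_1^2<\infty .
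$$
Let $A_i$ denote the average of $i$ of them, and let $\mathcal N$ be an independent standard normal variable. By the central limit theorem and dominated convergence,
$$
\sup_{u>0}\big|\P(|A_i-1|\le u/\sqrt i)-\P(\sqrt{v(\xi')}\,|\mathcal N|\le u)\big|\longrightarrow0,\qquad i\to\infty .
$$
The second probability is at least $2c_2u$ for $0<u\le1$, with some $c_2>0$. Consequently, for each fixed $B>0$ and all small $\varepsilon$,
\begin{equation}\label{spike}
\varepsilon^{-1}\P_j(|W/j-1|\le\varepsilon)\ge c_2\,\E\big[\sqrt{\Pi_N};\ \e^{-B}\le\varepsilon^2j\Pi_N\le1\big].
\end{equation}

The probability measure $\varrho''=\Delta^{-1}\E[\sqrt{m_0};\D,\log m_0\in\cdot\,]$ lives on $[0,\infty)$. Its mean $\mu''$ is finite since $\E m_0^\gamma<\infty$, and positive since $\P(\D)<1\le\Delta$. With $U''$ its renewal measure,
$$
\E[\sqrt{\Pi_N};S_N\in\cdot\,]=\P(\D^c)\sum_{n\ge0}\Delta^n(\varrho'')^{*n}\ge\P(\D^c)\,U'' .
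$$
The elementary renewal theorem gives $\limsup_{t\to\infty}U''([t-B,t])\ge B/\mu''$. Since $B$ is arbitrary, \eqref{spike} yields
\begin{equation}\label{spike2}
\limsup_{\varepsilon\downarrow0}\varepsilon^{-1}\P_j(|W/j-1|\le\varepsilon)=\infty,\qquad j\ge1 .
\end{equation}
The case $j=1$ is the first assertion of (ii).

Finally, let $m_0$ take countably many values, and let $x>0$. Since $F(x/2)>0$, there are $n$, $j$ and $\pi$ with $0<j/\pi<x$ and $\P(Z_n=j,\Pi_n=\pi)>0$. Given this event, $\pi W$ has the law of $W$ under $\P_j$. By \eqref{spike2}, $w$ is essentially unbounded near $j/\pi$.
\end{proof}

\begin{remark}\rm
Let the offspring laws be linear fractional, with $\hat m_0$ bounded and $\P(p_0>0)>0$. Then $\kappa=1$ and $\Pi_n\Pr_\xi(Z_n=1)=\Pr_\xi(Z_n>0)^2$. So the renewal sequence $\E[\Pi_n;Z_n=1]$ tends to $\E(1-q(\xi))^2>0$, where $q(\xi)$ is the quenched extinction probability. Hence $\Lambda(1)=1$ and $a=1$, in agreement with the explicit density $w(x)=\E[(1-q(\xi))^2\e^{-(1-q(\xi))x}]$. Here $\E[p_1m_0]=\E(1-p_0)^2<1$. Thus the equation $\E[p_1m_0^a]=1$ no longer gives the exponent.
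\end{remark}

\begin{remark}\rm
Condition $(H_s)$ does not follow from moments of $m_0$. For $l\ge1$, put $N_l=2^{2^{l^2}}$ and $\pi_l=\frac12l^{-2}2^{-l^2}$. With probability $\pi_l$, let the offspring law give mass $1/N_l$ to $2^lN_l$ and the remaining mass to $1$. With the remaining probability, let $p_1=p_2=\frac12$. Then \eqref{KS} holds, $p_0=0$, all moments of $m_0$ are finite, and $\E[p_1m_0^s]<1$ for small $s$. However, for every $s>0$,
$$
\sum_j\frac{b_s(j)}j\ge\sum_l\pi_l2^{ls}\sum_j\frac{(1-1/N_l)^j}j=\sum_l\pi_l2^{ls}\log N_l=\infty .
$$
So $W$ has no finite harmonic moment. In particular, the moment hypothesis on $m_0$ in the preprint version of \cite{GLM} does not suffice by itself. The published result, as used in \cite{CZ}, has a boundedness hypothesis and is not affected.
\end{remark}

\begin{remark}\rm
Let $p_2=1$ with probability $\pi\in[0,1)$, and $p_1=p_2=\frac12$ otherwise. Then $\Delta=\pi\sqrt2$. By Theorem \ref{thmw}, the annealed density is continuous on $(0,\infty)$ and satisfies \eqref{mainw} when $\pi<1/\sqrt2$. Both properties fail when $\pi\ge1/\sqrt2$, although \eqref{mainF} holds for every $\pi$.
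\end{remark}

\end{document}
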